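# A short proof of the analytic signature package on Witt spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albin, Leichtnam, Mazzeo and Piazza proved that the de Rham and signature operators of an adapted metric on a Witt space are essentially self-adjoint, have domain in a weighted Sobolev space, and define classes in K-homology and in the K-theory of group C\*-algebras. We give an elementary proof of the whole theorem. The analysis consists of two lemmas. One comes from Cartan's formula and the other from the equation $v'+sv/r=h$. The proof also sharpens the weight.

## 1. Introduction

**Previous work.** Cheeger [C1, C2] founded the subject and treated piecewise flat spaces. Brüning and Seeley [BS] treated isolated cones, and Hunsicker and Mazzeo [HM] simple edges.

The theorem proved here is Theorem 1.1 of Albin, Leichtnam, Mazzeo and Piazza [ALMP]. Their proof uses a uniform pseudodifferential calculus, inverts a normal operator with Bessel functions, and gains decay by shifting Mellin contours. There are three later approaches.

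- Albin and Gell-Redman [AG] treat general Dirac operators. They construct the resolvent in an edge calculus on manifolds with corners.
- Hartmann, Lesch and Vertman [HLV] give the most elementary treatment I know. They replace microlocal analysis by interpolation scales, but still freeze coefficients, take a Fourier transform along the edge and invert a model operator. Under their spectral Witt condition they identify the domain with $\rho H^1_{\rm iie}$. That equality cannot hold for all adapted metrics: if there is a stratum of codimension two, the constant function is not in $\rho L^2$.
- Álvarez López and Calaza [AC] use Witten's deformation to prove that two particular self-adjoint extensions have discrete spectrum. This does not give essential self-adjointness or the weighted estimate.

**What is new.** We neither construct a parametrix nor invert an edge model operator. Instead we estimate the domain of one extension, $d+d^*$, which is self-adjoint on every Riemannian manifold.

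1. Lemma 1 shows, by difference quotients and Cartan's formula, that derivatives along a stratum are automatically in $L^2$. It needs no information about the link.
2. The problem therefore splits into separate problems on the individual cones. There Lemma 3 gives a logarithmic Hardy inequality whose constant depends only on the dimension. Link operators at different points are never compared.

This one inequality gives essential self-adjointness, the weighted estimate and compactness. It also improves the weights $\rho^\varepsilon$, $\varepsilon<1$, to $\rho$ times logarithms.

**Credit.** Difference quotients are Nirenberg's method, though I know no reference for Lemma 1. The operator $S$ in Lemma 3 comes from [C2, BS]. Logarithmic Hardy inequalities and cutoffs are classical. Section 7 writes out two known devices: Hilsum's homotopy [Hi] (compare [MW, Al]) and the Grassmann connection [CS].

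**Results used without proof.** We use textbook analysis and the basic facts of KK-theory recalled in Section 7. We also use Cheeger's de Rham theorem, exactly as [ALMP] does, only to translate the topological Witt hypothesis into condition (W) below. From [ALMP] we take only the definitions.

## 2. Setting and statement

### 2.1 Forms on a Riemannian manifold

Let $D=d+\delta$ act on complex forms on an oriented Riemannian $n$-manifold. Put $\mathcal D_{\max}(D)=\{u\in L^2: Du\in L^2\}$, and let $\mathcal D_{\min}(D)$ be the graph closure of $C_c^\infty$.

As a Hilbert space operator, $d$ always has its maximal domain. Its adjoint $d^*$ is a restriction of the distributional $\delta$. Put
$$W=\operatorname{Dom}d\cap\operatorname{Dom}d^*,\qquad \|u\|_W^2=\|u\|^2+\|du\|^2+\|\delta u\|^2,\qquad A=(d+d^*)|_W .$$
Let $T:(\ker d)^\perp\to\overline{\operatorname{ran}d}$ be the restriction of $d$. It is closed, densely defined and injective, with dense range. As in any Hilbert complex [BL],
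$$L^2=\ker A\oplus\overline{\operatorname{ran}d}\oplus(\ker d)^\perp,\qquad A=0\oplus\begin{pmatrix}0&T\\T^*&0\end{pmatrix}.\tag{1}$$
So $A$ is self-adjoint, with graph norm $\|\cdot\|_W$.

A bounded smooth function $\phi$ with bounded gradient preserves $\operatorname{Dom}d$, and by duality $\operatorname{Dom}d^*$. Hence it preserves $W$, and $[A,\phi]=d\phi\wedge-\iota_{\nabla\phi}$.

Let $\tau$ be the Hodge star, multiplied in each degree by the usual power of $i$, so that $\tau=\tau^*=\tau^{-1}$ and $\tau d\tau=(-1)^{n+1}\delta$. The signature operator $D_{\rm sign}$ is $D$ graded by $\tau$ if $n$ is even, and $\tau D$ if $n$ is odd.

Let $N$ be the form degree. For odd $n$, other conventions conjugate $\tau D$ by $i^N$ (as in [ALMP]) or restrict it to even forms. Neither operation involves the metric, and everything below applies to these versions too.

### 2.2 Charts

Let $\widehat X$ be a compact oriented smoothly stratified pseudomanifold of dimension $n$ [ALMP, §2], with regular part $X$.

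Each point has a neighbourhood $U\times C(L)$. Here $U$ is a coordinate ball in its stratum, and $C(L)$ is the cone, with radial variable $r\in[0,1)$, over a compact link $L$ of smaller dimension. At a regular point the cone factor is absent. We always take such neighbourhoods relatively compact in larger ones, rescaling $r$ by a constant if necessary.

Repeating the construction inside the link gives a *chart of level $j$*,
$$U_1\times C\big(U_2\times C(\cdots U_j\times C(L_j)\cdots)\big),$$
with coordinates $y_i$ on $U_i$ and radial variables $r_i$. The chart is *terminal* if the last cone factor is absent. By compactness, finitely many terminal charts cover $X$. Likewise, finitely many terminal extensions of a given chart cover its regular part.

Write $x=(y_1,r_1,\dots,r_{j-1},y_j)$, and let $\Omega$ be the range of $x$ with all $r_i>0$. The regular part of a terminal chart is $\Omega$. That of any other chart is $\Omega\times(0,1)\times L^\circ$, where $L^\circ$ is the regular part of $L=L_j$ and the middle variable is $r=r_j$.

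A coordinate $\xi$ has *index $i$* if it is $r_i$ or a component of $y_i$. For such $\xi$ put
$$\sigma_i=r_1\cdots r_{i-1}\quad(\sigma_1=1),\qquad \theta^\xi=\sigma_i\,d\xi .$$
If $\xi$ is one of the coordinates $x$ of a chart of level $j$, put also
$$V_\xi=(\sigma_j/\sigma_i)\,\partial_\xi .$$

### 2.3 Metrics

An *iterated edge metric* is a Riemannian metric $g$ on $X$ with the following two properties.

**(G1)** In each terminal chart, the matrix of $g$ in the coframe $(\theta^\xi)$ is smooth and positive definite up to the faces $r_i=0$.

**(G2)** In each non-terminal chart of level $j$, these matrices agree at $r=r_j=0$ with those of a metric
$$\bar g=h_x+\sigma_j^2\,c(x)^2\,(dr^2+r^2k_x).$$
Here $h$ is a metric on $\Omega$, $c$ is a positive function, and each *link metric* $k_x$ is a metric on $L^\circ$.

It follows that $c$ is bounded above and below, that $g$ and $\bar g$ are uniformly equivalent, and that $|g-\bar g|_g=O(r)$.

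This class contains the metrics $h_1+dr_1^2+r_1^2(h_2+dr_2^2+\cdots)$ of [ALMP, §3], rigid or not. It also allows the cross terms produced by a connection or a change of trivialization, since these are $O(r)$.

The metric is *adapted* if the operator $A_k$ of every link metric $k=k_x$ satisfies the scaling condition of [ALMP, §6.4]:
$$\operatorname{Spec}(A_k)\cap(-1,1)\subset\{0\}.\tag{A}$$

The space is *Witt* if the middle perversity intersection homology $IH_{f/2}(L;\mathbb C)$ vanishes for every link of even dimension $f$. Cheeger's de Rham theorem says that $\ker d/\operatorname{ran}d$ in degree $p$ on $(L^\circ,k)$ is dual to $IH_p(L;\mathbb C)$; see [C1], and [Be] for this class of spaces and metrics. So the Witt hypothesis gives
$$\ker A_k\ \text{ contains no nonzero form of degree }\tfrac12\dim L.\tag{W}$$

**The hypotheses pass to links.** Links of $L$ are links of $\widehat X$, so $L$ is Witt. It also inherits an orientation.

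The matrix of $k_x$ is $c(x)^{-2}$ times a diagonal block of the matrix of $g$ at $r_j=0$. Hence $k_x$ satisfies (G1) and (G2), and its link metrics are uniform limits, as $r_j\to0$, of link metrics of $g$.

By (1), condition (A) says that $\operatorname{dist}(u,\ker d)\le\|du\|$ on $\operatorname{Dom}d$. This inequality survives uniform limits of metrics. So $k_x$ is adapted.

### 2.4 The theorem

Put $\ell(r)=1-\log r$ for $0<r\le1$. Let $x_H\le1$ be defining functions for the boundary hypersurfaces of the resolution of $\widehat X$, and put
$$\rho=\prod_H x_H,\qquad \hat\rho=\prod_H x_H\,\ell(x_H).$$
In a terminal chart, the $x_H$ that vanish are the $r_i$, up to smooth positive factors.

In such a chart the $V_\xi$ span the vector fields of length $O(\rho)$. The space $H^1_{\rm iie}$ consists of the forms $u\in L^2$ such that every $V_\xi u$ is in $L^2$, in each chart of a finite terminal cover. Here $V_\xi$ differentiates the coefficients in the coframe $(\theta^\xi)$.

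For $\varepsilon<1$, the function $\hat\rho/\rho^\varepsilon$ and its $V_\xi$-derivatives are bounded. So $\hat\rho H^1_{\rm iie}\subset\rho^\varepsilon H^1_{\rm iie}$.

**Theorem.** *Let $\widehat X$ be a Witt space with an adapted metric $g$, and let $\eth$ be $D$ or $D_{\rm sign}$.*

**(I)** *We have*
$$\mathcal D_{\min}(\eth)=\mathcal D_{\max}(\eth)\subset\hat\rho H^1_{\rm iie}\subset\bigcap_{0<\varepsilon<1}\rho^\varepsilon H^1_{\rm iie},$$
*and this domain embeds compactly in $L^2$. Thus $\eth$ is essentially self-adjoint and has discrete spectrum of finite multiplicity.*

**(II)** *$D_{\rm sign}$ defines a class $[D_{\rm sign}]\in K_n(\widehat X)$, with $n$ taken mod 2, which is independent of the adapted metric. In particular, for even $n$ its index is well defined.*

**(III)** *Let $\widehat X'\to\widehat X$ be a Galois covering with group $\Gamma$ and classifying map $\kappa:\widehat X\to B\Gamma$. Let $\mathcal M=\widehat X'\times_\Gamma C_r^*\Gamma$ be the Mishchenko bundle. The closure of the twisted operator $\widetilde D_{\rm sign}$ on $L^2(X;\Lambda^*\otimes\mathcal M)$ is an unbounded Kasparov $(\mathbb C,C^*_r\Gamma)$-module. Its class in $K_n(C_r^*\Gamma)$ satisfies*
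$$\operatorname{Ind}(\widetilde D_{\rm sign})=[\mathcal M]\otimes[[D_{\rm sign}]]=\beta(\kappa_*[D_{\rm sign}]),$$
*where $[[D_{\rm sign}]]=[D_{\rm sign}]\otimes1_{C^*_r\Gamma}$ and $\beta$ is the assembly map. In particular, this class is independent of the adapted metric.*

The logarithm in (I) is needed. Take the round $2$-sphere with one point declared a stratum; this metric is adapted. A function equal to $\ell(r)^a$ near that point, and smooth elsewhere, is in $\mathcal D_{\max}$ when $a<\frac12$. It lies in $r\ell^bL^2$ only when $b>a+\frac12$. So $\ell$ cannot be replaced by $\ell^b$ with $b<1$.

## 3. Differentiating along a flow

We write $\mathcal L_V$ for the Lie derivative, and $\lesssim$ for an inequality up to a constant.

**Lemma 1.** *Let $V$ be a complete smooth vector field of bounded length on any Riemannian $n$-manifold, with $-\Lambda g\le\mathcal L_Vg\le\Lambda g$. If $u\in W$, then $\mathcal L_Vu\in L^2$ and*
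$$\|\mathcal L_Vu\|\le C(n,\Lambda)\,\big(\|u\|+\|\,|V|\,du\|+\|\,|V|\,\delta u\|\big).$$

*Proof.* Let $Q$ be the sum in brackets. Let $E_t$ be pull-back by the flow of $V$, and take $0<t\le1$.

In time $\pm t$ the flow distorts $g$ by a factor of at most $e^{\Lambda t}$. So $(E_t)$ is a strongly continuous group on $L^2$. A change of variables gives $|\langle E_ta,E_tb\rangle-\langle a,b\rangle|\lesssim t\|a\|\|b\|$, that is,
$$E_t^*=E_{-t}+O(t)\quad\text{in operator norm.}\tag{2}$$

Put $\Psi=\int_0^{-t}E_s\,ds$, so that $\|\Psi\|\lesssim t$. The operators $E_s$ and $\Psi$ commute with each other, with $d$ and with $\iota_V$.

Let $w=(E_t-1)u\in\operatorname{Dom}d$. Integrating Cartan's formula gives, as distributions,
$$(E_{-t}-1)w=d(\iota_V\Psi w)+\iota_V\Psi\,dw=d(\iota_V\Psi w)+(E_t-1)\Psi\,\iota_Vdu .$$
In particular $\iota_V\Psi w\in\operatorname{Dom}d$. Pair this identity with $u\in\operatorname{Dom}d^*$ and use (2):
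$$\|w\|^2=\langle(E_t^*-1)w,u\rangle=\langle\Psi w,V^\flat\wedge\delta u\rangle+\langle\Psi\,\iota_Vdu,(E_t^*-1)u\rangle+O(t)\|w\|\|u\| .$$

Since $(E_{-t}-1)u=-E_{-t}w$, (2) also gives $\|(E_t^*-1)u\|\lesssim\|w\|+t\|u\|$. Therefore
$$\|w\|^2\lesssim tQ\|w\|+t^2Q^2,$$
and so $\|w\|\lesssim tQ$. Finally, $w/t\to\mathcal L_Vu$ in distributions as $t\to0$. ∎

## 4. A Hardy inequality on one cone

**Lemma 2.** *Let $s$ be real with $|s|\ge\frac12$. Suppose $v,G\in L^2(0,1)$, $v$ vanishes near $r=1$, and $v'+sv/r=sG$. Then $\|v/(r\ell)\|\le2\|G\|$.*

*Proof.* Put $r=e^{-t}$, $w=r^{-1/2}v$, $\gamma=r^{1/2}G$ and $\mu=s+\frac12$. On $0<t<\infty$ we have
$$\frac{dw}{dt}=\mu w-s\gamma,\qquad \|\gamma\|_{L^2(dt)}=\|G\|,\qquad \Big\|\frac{w}{1+t}\Big\|_{L^2(dt)}=\Big\|\frac v{r\ell}\Big\| .$$

Suppose $s\ge\frac12$. The solution $s\int_t^\infty e^{-\mu(t'-t)}\gamma(t')\,dt'$ has norm at most $(s/\mu)\|\gamma\|\le\|\gamma\|$, by Young's inequality. It equals $w$, because the difference corresponds to a multiple of $r^{-s}$, and $r^{-s}\notin L^2(0,1)$.

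Suppose $s\le-\frac12$. Then $\mu\le0$, and $w(0)=0$ gives $w(t)=-s\int_0^te^{\mu(t-t')}\gamma(t')\,dt'$. If $s\le-1$, Young's inequality gives $\|w\|\le|s/\mu|\,\|\gamma\|\le2\|\gamma\|$. Otherwise $|w(t)|\le\int_0^t|\gamma|$, and Hardy's inequality gives $\|w/t\|\le2\|\gamma\|$. ∎

In the next lemma $d$ and $\delta$ act on two slightly different forms. This will absorb the error $g-\bar g$.

**Lemma 3.** *Let $(L^\circ,k)$ be a Riemannian $f$-manifold. Assume that $A_k$ has compact resolvent, has $C_c^\infty$ as a core, and satisfies (A) and (W). Let $u,\tilde u$ be $L^2$ forms on the cone $\big((0,1)\times L^\circ,\ dr^2+r^2k\big)$ that vanish near $r=1$. Then*
$$\Big\|\frac u{r\ell}\Big\|\le C(f)\Big(\|du\|+\|\delta\tilde u\|+\Big\|\frac{u-\tilde u}r\Big\|\Big)$$
*whenever the right side is finite. Derivatives are taken in distributions.*

*Proof.* Put $\nu=N-f/2$ on forms on $L^\circ$. Write a form on the cone as $r^\nu\alpha+dr\wedge r^\nu\beta$. This identifies $L^2$ forms isometrically with pairs $(\alpha,\beta)$ in $L^2\big(dr;L^2(L^\circ)^2\big)$. Differentiating, and then taking the formal adjoint, gives
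$$d(\alpha,\beta)=\Big(\frac{d_L\alpha}r,\ \alpha'+\frac{\nu\alpha-d_L\beta}r\Big),\qquad \delta(\alpha,\beta)=\Big(-\beta'+\frac{\nu\beta+\delta_L\alpha}r,\ -\frac{\delta_L\beta}r\Big).$$

Write
$$u=(\alpha,\beta),\quad \tilde u=(\tilde\alpha,\tilde\beta),\quad du+\delta\tilde u=F=(F_1,F_2),\quad (u-\tilde u)/r=e=(e_1,e_2).$$
The mixed pair $v=(\alpha,\tilde\beta)$ then satisfies
$$v'+\frac{Sv}r=(F_2+d_Le_2,\ -F_1-\delta_Le_1),\qquad S=\begin{pmatrix}\nu&-A_k\\-A_k&-\nu\end{pmatrix},\tag{3}$$
in distributions.

*The spectrum of $S$.* Take the singular value decomposition, degree by degree, of the compact operator $T^{-1}$ in (1). It shows that $L^2(L^\circ)$ has an orthonormal basis consisting of:

- homogeneous elements of $\ker A_k$;
- pairs $\varphi,\psi$ of degrees $p,p+1$ with $A_k\varphi=\lambda\psi$ and $A_k\psi=\lambda\varphi$, where $\lambda\ge1$ by (A).

A kernel element of degree $p$ gives $S$ the eigenvalues $\pm(p-f/2)$. By (W) these are nonzero elements of $\frac12\mathbb Z$.

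For a pair, put $m=p+\frac12-\frac f2$. On the span of $(\psi,0),(0,\varphi)$ and on the span of $(\varphi,0),(0,\psi)$, the operator $S$ is, respectively,
$$\pm\frac12+\begin{pmatrix}m&-\lambda\\-\lambda&-m\end{pmatrix}.$$
The four eigenvalues are $\pm\frac12\pm\sqrt{m^2+\lambda^2}$.

So $S$ has an orthonormal eigenbasis, and every eigenvalue satisfies $|s|\ge\frac12$. Since $\nu$ is bounded by $f/2$, it follows that $\|\phi\|_W\le C(f)\|S\phi\|$ for $\phi\in\operatorname{Dom}S$.

*Reduction to Lemma 2.* Pairing the right side of (3) with $\phi=(\phi_1,\phi_2)$ gives
$$\langle F_2,\phi_1\rangle+\langle e_2,\delta_L\phi_1\rangle-\langle F_1,\phi_2\rangle-\langle e_1,d_L\phi_2\rangle .$$
By the last estimate, this equals $\langle G(r),S\phi\rangle$ for some $G$, independent of $\phi$, with $\|G\|\le C(f)(\|F\|+\|e\|)$. Thus
$$\frac{d}{dr}\langle v,\phi\rangle+\frac1r\langle v,S\phi\rangle=\langle G,S\phi\rangle$$
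in distributions on $(0,1)$, for all $\phi\in C_c^\infty$. Since $C_c^\infty$ is a core, the identity holds for all $\phi\in\operatorname{Dom}S$.

Apply Lemma 2 with $\phi$ running through the eigenbasis, and sum the squares. This gives $\|v/(r\ell)\|\le2\|G\|$. Finally $u-v=(0,re_2)$ and $\ell\ge1$. ∎

## 5. The estimate in a chart

Return to $(X,g)$ and fix a chart of level $j$. A *cutoff* is a product $\chi=\chi_1\cdots\chi_j$, where $\chi_i(y_i,r_i)$ is smooth with compact support in $U_i\times[0,1)$. In a terminal chart the last factor depends only on $y_j$.

Extended by zero, $\chi$ is smooth on $X$. By (G1) we have $|d\chi|\lesssim1/\sigma_j$ and $|V_\xi|\lesssim\sigma_j$. Put
$$\|u\|_{(j)}=\|u\|+\|\sigma_j\,du\|+\|\sigma_j\,\delta u\| .$$

**Proposition 4.** *Let $u\in W$ be supported in the support of a fixed cutoff of level $j$.*

(a) *For each coordinate $\xi$ of $\Omega$, $\ \|\mathcal L_{V_\xi}u\|\lesssim\|u\|_{(j)}$.*

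(b) *If the chart is not terminal and (I) holds in dimensions below $n$, then $\ \|u/(r_j\ell(r_j))\|\lesssim\|u\|_{(j)}$.*

*Proof.* (a) Let $\xi$ have index $i$. Then $V_\xi=a\,\partial_\xi$ with $a=r_i\cdots r_{j-1}$. Every function $V_\xi\log r_m$ is bounded, and so is the form
$$\sigma_i\,da=\sum_{i\le m<j}(\sigma_j/\sigma_{m+1})\,\theta^{r_m}.\tag{4}$$

Work in a terminal extension of the chart, and let $\eta$ be a coordinate of index $m$. Then $\mathcal L_{V_\xi}\theta^\eta$ equals $(V_\xi\log\sigma_m)\,\theta^\eta$, plus the term (4) if $\eta=\xi$. Hence
$$\mathcal L_{V_\xi}=(V_\xi\text{ acting on coefficients})+(\text{a bounded endomorphism}).\tag{5}$$
By (G1), it follows that $\mathcal L_{V_\xi}g$ is bounded.

Choose a cutoff $\chi'$ equal to $1$ near the support of the given one, and put $V=\chi'V_\xi$. Then $\mathcal L_Vg$ is bounded on $X$, because $|d\chi'|\,|V_\xi|\lesssim1$.

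The field $V$ is complete. Indeed, its flow moves only $\xi$, at a speed that vanishes near the outer boundary of the chart and is $O(r_i)$ if $\xi=r_i$. Now apply Lemma 1.

(b) On $\Omega\times\big((0,1)\times L^\circ\big)$ write $d=\sum_\xi d\xi\wedge\mathcal L_{\partial_\xi}+d_C$, where $d_C$ differentiates along the cones. With $i$ and $a$ as above,
$$\sigma_j\,d\xi\wedge\mathcal L_{\partial_\xi}=\theta^\xi\wedge\big(\mathcal L_{V_\xi}-da\wedge\iota_{\partial_\xi}\big).$$
The last term is bounded, by (4) and $|\partial_\xi|\lesssim\sigma_i$. So (a) gives $\|\sigma_jd_Cu\|\lesssim\|u\|_{(j)}$.

The same argument applies to $*u$. Indeed $|d{*u}|=|\delta u|$, and $[\mathcal L_{V_\xi},*]$ is bounded because $\mathcal L_{V_\xi}g$ is.

Let $\bar *$ be the Hodge star of the metric $\bar g$ in (G2), and define $\tilde u$ by $\bar *\tilde u=*u$. Then $|u-\tilde u|\lesssim r|u|$. Altogether,
$$\|\sigma_jd_Cu\|+\|\sigma_jd_C\,\bar *\tilde u\|+\|(u-\tilde u)/r\|\lesssim\|u\|_{(j)} .\tag{6}$$
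We may compute these norms with $\bar g$.

By Fubini's theorem, applied with a countable dense set of test forms, the two $d_C$-derivatives restrict to the distributional derivatives on almost every cone $\{x\}\times(0,1)\times L^\circ$.

Fix such an $x$. In an $h_x$-orthonormal basis $(e^I)$ of $\Lambda^*T_x^*\Omega$, write $u=\sum e^I\wedge u_I$ and $\tilde u=\sum e^I\wedge\tilde u_I$. On this cone,
$$\|d_Cu\|^2=\sum_I\|du_I\|^2,\qquad\|d_C\,\bar *\tilde u\|^2=\sum_I\|\delta\tilde u_I\|^2 .$$

The metric of the cone is $b^2(dr^2+r^2k_x)$, where $b=\sigma_jc(x)$ is constant on the cone. Since $k_x$ is adapted and (I) holds for $L$, Lemma 3 applies. Rescaling it in each degree gives
$$\|u_I/(r\ell)\|^2\le C(f)\big(b^2\|du_I\|^2+b^2\|\delta\tilde u_I\|^2+\|(u_I-\tilde u_I)/r\|^2\big).$$
Sum over $I$, integrate over $x$, and use (6). ∎

## 6. Proof of (I)

Since $\tau$ is a pointwise unitary, $\tau D$ has the same minimal and maximal domains as $D$. So it suffices to treat $D$.

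We use induction on $n$, so Proposition 4(b) is available. When there are no singular strata it is not used, and this starts the induction.

**Step 1: $C_c^\infty(X)$ is dense in $W$.** Let $\Sigma_m$ be the union of the singular strata of dimension at most $m$. It is closed, and $\Sigma_{-1}=\emptyset$. We show that any $u\in W$ vanishing near $\Sigma_{m-1}$ is a limit in $W$ of forms vanishing near $\Sigma_m$.

The support of $u$ in $\widehat X$ meets $\Sigma_m$ in a compact subset of the $m$-dimensional strata. Cover this set by finitely many level-one charts centred on those strata. After a partition of unity built from their cutoffs, we may assume that $u$ is supported in the support of one such cutoff. That chart meets $\Sigma_m$ only in $\{r=0\}$. By Proposition 4(b), $u/(r\ell)\in L^2$.

Let $\zeta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\zeta_R=\zeta(\ell(r)/R)$. Then $\zeta_Ru\in W$ vanishes near $\Sigma_m$, and
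$$|d\zeta_R|\lesssim\frac{1}{r\ell}\,\mathbf 1_{\{\ell\ge R\}} .$$
By dominated convergence, $\zeta_Ru\to u$ in $W$ as $R\to\infty$.

After finitely many steps we reach forms with compact support in $X$. These are limits in $W$ of smooth compactly supported forms, by Friedrichs' mollifier lemma.

Thus the closure $D_{\min}$ is the self-adjoint operator $A$. Hence $D_{\max}=D_{\min}^*=A$, and both domains equal $W$.

**Step 2: the weight.** By Step 1 it suffices to prove
$$\|u/\hat\rho\|_{H^1_{\rm iie}}\lesssim\|u\|_W\qquad\text{for }u\in C_c^\infty(X).\tag{7}$$

By compactness of $\widehat X$ and of the links, the interiors of finitely many sets $\{\chi=1\}$ cover $X$, where each $\chi=\chi_1\cdots\chi_q$ is a cutoff of a terminal chart. Fix one of them, and put
$$\omega_j=\frac1{r_j\ell(r_j)},\qquad u_1=\chi_1u,\qquad u_{j+1}=\chi_{j+1}\,\omega_j\,u_j\quad(1\le j<q).$$

We have $\sigma_{j+1}\omega_j\le\sigma_j$. Since $r_j|\partial_{r_j}\omega_j|\le\omega_j$, we also have $\sigma_{j+1}|d(\chi_{j+1}\omega_j)|\lesssim\omega_j$. The Leibniz rule and Proposition 4(b) therefore give
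$$\|u_{j+1}\|_{(j+1)}\lesssim\|u_j\|_{(j)}+\|\omega_ju_j\|\lesssim\|u_j\|_{(j)} .$$
So $\|u_q\|_{(q)}\lesssim\|u_1\|_{(1)}\lesssim\|u\|_W$.

By Proposition 4(a) and (5), the form $u_q=\chi\,\omega_1\cdots\omega_{q-1}\,u$ satisfies
$$\|u_q\|+\sum_\xi\|V_\xi u_q\|\lesssim\|u\|_W .$$
In the chart, $\hat\rho\,\omega_1\cdots\omega_{q-1}$ is bounded above and below and has bounded $V_\xi$-derivatives. Summing over the cover proves (7).

**Step 3: compactness.** By (7), the unit ball of $W$ is bounded in $H^1_{\rm loc}(X)$. Its elements also satisfy $\|u\|_{L^2(\{\rho<t\})}\lesssim t^{1/2}$, because $\hat\rho\lesssim\rho^{1/2}$.

The sets $\{\rho\ge t\}$ are compact in $X$. So Rellich's theorem shows that the ball is precompact in $L^2$. Thus $A$ has compact resolvent, and the induction is complete. ∎

## 7. Proof of (II) and (III)

We use the following standard facts [BJ; Bl, §§17–18].

Let $\mathfrak A$ be a unital C\*-algebra acting on a countably generated Hilbert $B$-module. An *unbounded Kasparov $(\mathfrak A,B)$-module* is given by a self-adjoint regular operator with $B$-compact resolvent, such that a dense \*-subalgebra of $\mathfrak A$ preserves its domain and has bounded commutators with it. In the even case the module is graded and the operator is odd.

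Such a module defines a class in $KK_*(\mathfrak A,B)$, and this class is invariant under homotopy. Adding a bounded self-adjoint operator, odd in the graded case, gives another such module with the same class.

### The K-homology class

Let $\mathcal A$ consist of the continuous functions on $\widehat X$ that are smooth with bounded gradient on $X$. It contains the level-one cutoffs, so it is dense in $C(\widehat X)$ by the Stone–Weierstrass theorem.

By §2.1, $\mathcal A$ preserves $W$ and has bounded commutators with $D_{\rm sign}$. Together with (I), this defines $[D_{\rm sign}]\in K_n(\widehat X)$. For even $n$, the index is the image of this class under the map from $\widehat X$ to a point.

### Independence of the metric

Let $g_0,g_1$ be adapted. By (G1) they are uniformly equivalent. Put $g_t=(1-t)g_0+tg_1$. We do not need $g_t$ to be adapted.

The space $L^2$ and the closed operator $d$ do not depend on $t$. The inner products are $\langle a,b\rangle_t=\langle R_ta,b\rangle_0$, with $R_t$ positive, invertible and norm-continuous in $t$.

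By (1), $W$ is a core for $d$. By Step 1 applied to $g_0$, so is $C_c^\infty$. Hence, for every $t$, the $g_t$-adjoint of $d$ is the maximal extension of $\delta_t$, which is $(-1)^{n+1}\tau_td\tau_t$.

So the self-adjoint operator $A_t$ anticommutes with $\tau_t$ for even $n$, and commutes with it for odd $n$. Put $\eth_t=A_t$ or $\eth_t=\tau_tA_t$ respectively.

By (I) for $g_0$, $\operatorname{ran}d$ is closed and has finite codimension in $\ker d$. Let $P_t$ and $Q_t$ be the $g_t$-orthogonal projections onto $\ker d$ and $\operatorname{ran}d$. They are norm-continuous, since
$$P_t=(P_0R_t|_{\ker d})^{-1}P_0R_t,$$
and likewise for $Q_t$.

Let $K_t$ be the operator $T^{-1}$ of (1) for $g_t$, extended by zero. Then $K_0$ is compact by (I), and
$$K_t=(1-P_t)K_0Q_t .$$
Put $G_t=K_t+K_t^*$, with the adjoint taken for $g_t$, and multiply it by $\tau_t$ if $n$ is odd. By (1), $G_t$ vanishes on $\ker\eth_t$ and inverts $\eth_t$ on the orthogonal complement. Therefore
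$$(\eth_t\pm i)^{-1}=G_t(1\pm iG_t)^{-1}\mp i(P_t-Q_t)$$
are norm-continuous families of compact operators.

Make $C([0,1],L^2)$ a Hilbert $C[0,1]$-module using $\langle\cdot,\cdot\rangle_t$. Let $(\eth_t)$ act on those sections $u$ for which $\eth_tu(t)$ is defined for all $t$ and continuous.

The families above are compact operators on this module, and they invert $(\eth_t\pm i)$. Their ranges are dense, by a partition of unity in $t$. So the symmetric operator $(\eth_t)$ is self-adjoint and regular, with compact resolvent.

The family $\tau_t$ is norm-continuous, and so are the commutators $[\eth_t,\phi]$ for $\phi\in\mathcal A$. We have thus built a homotopy between the modules of $g_0$ and $g_1$. This proves (II). ∎

### The index class

Write $B=C_r^*\Gamma$. Choose real $\phi_1,\dots,\phi_m\in\mathcal A$ with $\sum\phi_a^2=1$, each supported in an open subset of $\widehat X$ over which the covering is trivial.

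In the resulting flat trivializations, a section $s$ of $\mathcal M$ has components $s_a=\gamma_{ab}s_b$, where the $\gamma_{ab}$ are locally constant with values in $\Gamma$. The map $Js=(\phi_as_a)_a$ is an isometry
$$J:L^2(X;\Lambda^*\otimes\mathcal M)\longrightarrow\mathcal E=(L^2\otimes B)^m .$$
Its image is the range of the projection $p=(\phi_a\phi_b\gamma_{ab})$.

By compactness, each $\gamma_{ab}$ takes finitely many values on the support of $\phi_a\phi_b$. So $p$ has entries in the algebraic tensor product $\mathcal A\odot B$. The same formula for $J$, applied to continuous sections, shows that $[\mathcal M]=[p]$ in $K_0(C(\widehat X)\otimes B)$.

Let $\mathbf D=D_{\rm sign}\otimes1$ on $\mathcal E$. By (I), it is diagonal in an orthonormal basis, with real eigenvalues tending to infinity in modulus. So it is self-adjoint and regular, with compact resolvent. It has $(C_c^\infty\odot B)^m$ as a core, because $\mathbf D+i$ maps this space onto a dense subspace.

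The projection $p$ preserves this core, and $[\mathbf D,p]$ is bounded. Hence
$$\mathbf D'=p\mathbf Dp+(1-p)\mathbf D(1-p)=\mathbf D-[p,[p,\mathbf D]]$$
is a bounded self-adjoint perturbation of $\mathbf D$ that commutes with $p$. Its summand $p\mathbf Dp$ on $p\mathcal E$ is therefore self-adjoint and regular, with compact resolvent.

For a smooth compactly supported section $s$, flatness gives
$$J^*\mathbf DJs=\sum_a\phi_a\widetilde D_{\rm sign}(\phi_as)=\widetilde D_{\rm sign}s,$$
because $\sum\phi_a\,d\phi_a=0$. The images $Js$ include the core $p(C_c^\infty\odot B)^m$ of $p\mathbf Dp$.

So $J$ identifies the closure of $\widetilde D_{\rm sign}$ with $p\mathbf Dp$. This closure is thus an unbounded Kasparov $(\mathbb C,B)$-module. Being self-adjoint, it also equals the maximal extension.

Kasparov product with $[p]$ is pull-back along the homomorphism $\mathbb C\to M_m(C(\widehat X)\otimes B)$ sending $1$ to $p$. So $[\mathcal M]\otimes[[D_{\rm sign}]]$ is represented by $(\mathcal E,\mathbf D)$, with $1$ acting as $p$. Replace $\mathbf D$ by $\mathbf D'$, and discard the summand $(1-p)\mathcal E$, on which $\mathbb C$ acts by zero. This gives
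$$[\mathcal M]\otimes[[D_{\rm sign}]]=[p\mathcal E,\,p\mathbf Dp]=\operatorname{Ind}(\widetilde D_{\rm sign}).$$

Finally, choose a finite subcomplex $Z\subset B\Gamma$ containing $\kappa(\widehat X)$, and let $\mathcal M_Z$ be its Mishchenko bundle. By definition [K], the assembly map sends $z\in K_*(Z)$ to $[\mathcal M_Z]\otimes(z\otimes1_B)$. Since $\kappa^*\mathcal M_Z\cong\mathcal M$, functoriality of the product gives
$$\beta(\kappa_*[D_{\rm sign}])=[\kappa^*\mathcal M_Z]\otimes[[D_{\rm sign}]]=\operatorname{Ind}(\widetilde D_{\rm sign}).$$
Independence of the metric follows from (II). This proves (III). ∎
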